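\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Nonnegatively curved geometric graph manifolds]
{A short proof of the classification of nonnegatively curved geometric graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florit and Ziller proved that a compact geometric graph manifold with
nonnegative scalar curvature is three dimensional up to a Euclidean factor of
its universal cover, and that the irreducible three dimensional ones are lens
spaces and prism manifolds with metrics of an explicit form. We give a short
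proof of this classification. Two classical facts about surfaces, the
Cohn-Vossen inequality and uniformization, reduce it to the study of two
translations in a Bieberbach group. The soul theorem, Perelman's rigidity
theorem, the splitting theorem and the Ricci flow are no longer needed.
\end{abstract}
\maketitle

A \emph{geometric graph manifold} is a Riemannian manifold $M^n$ that can be cut
along compact flat totally geodesic hypersurfaces into \emph{twisted cylinders},
that is, quotients $(L^2\times\R^{n-2})/G$ of the product of a surface and a
Euclidean space. Such metrics first appeared in nonpositive curvature
\cite{Gr,Sc}. Florit and Ziller related them to manifolds whose curvature tensor
has nullity at least $n-2$ in \cite{FZ1}, and classified the compact ones with
nonnegative scalar curvature in \cite{FZ2}. Examples on lens spaces can also be
found in \cite{BS}. The three theorems below are those of \cite{FZ2}, and the
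purpose of this note is to prove them by simpler means.

The first one describes the universal cover.

\begin{main}\label{A}
Let $M^n$, $n\ge3$, be a compact geometric graph manifold with nonnegative scalar
curvature. If $M^n$ is not flat, its universal cover is isometric to
$\Sph^2\times\R^{n-2}$ for some metric on $\Sph^2$, or to
$\Sph^3\times\R^{n-3}$ for some geometric graph manifold metric on $\Sph^3$.
\end{main}

The main theorem concerns dimension three. Call a closed Riemannian disk
\emph{admissible} if its boundary is a geodesic, and its Gaussian curvature is
nonnegative and vanishes to infinite order along the boundary. Fix a rotationally
symmetric admissible disk $D_0$, with boundary of length $1$ and positive
curvature in the interior. A metric built from twisted cylinders
$(D\times\R)/\Z$ is \emph{standard} if each $D$ is a rescaled copy of $D_0$.
The boundary of such a cylinder carries a parallel foliation by the closed
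geodesics $\partial D\times\{y\}$. By a \emph{rectangular torus} we mean
$\R^2/(\Z a\oplus\Z b)$, where $(a,b)$ is an ordered orthogonal basis, together
with the free involution
\[
j(\alpha a+\beta b)=-\alpha a+(\beta+\tfrac12)b .
\]

\begin{main}\label{B}
Let $M^3$ be a compact geometric graph manifold with nonnegative scalar curvature
whose universal cover is irreducible. Then one of the following holds.
\begin{itemize}
\item[$a)$] $M^3$ is a lens space. It is isometric to the union of two twisted
cylinders $(D_i\times\R)/\Z$ over admissible disks, glued along a flat totally
geodesic torus.
\item[$b)$] $M^3$ is a prism manifold. It is isometric to one twisted cylinder
$(D\times\R)/\Z$ over an admissible disk, whose boundary is a rectangular torus
$T^2$ identified by $j$ to the Klein bottle $T^2/j$.
\end{itemize}
Conversely, a flat torus with two different parallel foliations by closed
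geodesics determines a unique standard metric of type $(a)$. A rectangular torus
with one such foliation, parallel to neither $a$ nor $b$, determines a unique
standard metric of type $(b)$.

Finally, every geometric graph manifold metric with nonnegative scalar curvature
on $M^3$ is isotopic, through such metrics, to a standard one.
\end{main}

The restrictions on the foliations are those of \cite[Section 3]{FZ2}; without
them the universal cover is $\Sph^2\times\R$. A parallel foliation of
$\R^2/\Lambda$ by closed geodesics is the same as a primitive vector of $\Lambda$
up to sign, and these vectors give the diffeomorphism type.

\begin{main}\label{C}
In case $(a)$, let $v_1,v_2\in\Lambda$ represent the two foliations, complete
$v_1$ to a basis $(v_1,w)$ of $\Lambda$, and write $v_2=qv_1+pw$. Then $M^3$ is
diffeomorphic to $L(p,q)$. In case $(b)$, if $qa+pb$ represents the foliation,
then $M^3$ is diffeomorphic to $P(|q|,|p|)$.
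\end{main}

In \cite{FZ2} the generating surfaces are determined by means of the soul theorem
\cite{CG2} and Perelman's solution of the soul conjecture \cite{Pe}. The universal
cover is then identified using the splitting theorem \cite{CG1} and Hamilton's
classification of 3-manifolds with nonnegative Ricci curvature \cite{Ha}. This
identification is used again in dimension three, to obtain orientability.

We replace these steps by three observations. First, a nonflat generating surface
has finite total curvature and a cocompact isometry group, so it is compact.
Second, the boundary circles of the two resulting disks are translations
$v_1,v_2$ in the fundamental group of the flat hypersurface between the cylinders.
Dividing by these two translations alone produces the universal cover of $M^n$,
visibly in the form stated in Theorem~\ref{A}. Third, in dimension three the
holonomy of that hypersurface fixes both lines $v_i^\perp$, so it is a torus.

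Several ideas are taken from \cite{FZ2}: the dichotomy between one and two
cylinders, the absorption of flat cylinders, the double cover in the one-sided
case, the use of a fixed point in the disk, and the construction of standard
cylinders from their boundary. So is the interpolation of conformal factors in the
isotopy, a method that goes back to Weyl; see \cite{CW}.

Section~\ref{prelim} collects the definitions and the facts about surfaces.
Theorem~\ref{A} is proved in Section~\ref{caps}, and Theorems~\ref{B} and~\ref{C}
in Section~\ref{three}. A closing remark corrects the count of components of the
moduli space stated as a corollary in \cite{FZ2}.

\section{Preliminaries}\label{prelim}

In a twisted cylinder $(L\times\R^{n-2})/G$, the surface $L$ is connected and
possibly incomplete, and $G$ acts freely and properly discontinuously by product
isometries. The Euclidean factor defines a parallel distribution $\Gamma$. A
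closed connected Riemannian manifold $M^n$, $n\ge3$, is a geometric graph manifold
if it contains finitely many disjoint closed connected flat totally geodesic
hypersurfaces $H_\lambda$, possibly one-sided, whose complement is a disjoint
union of twisted cylinders. As in \cite{FZ1,FZ2}, we include in the definition
that $\Gamma$ has different limits from the two local sides of each $H_\lambda$;
a hypersurface where they agree is simply omitted. The limits exist by the proof
below.

Cutting $M$ along the $H_\lambda$ gives compact manifolds with flat totally
geodesic boundary, which we call the \emph{pieces} of $M$. We write $K$ for
Gaussian curvature.

\begin{lem}\label{pieces}
The universal cover of a piece is isometric to $L\times\R^{n-2}$, where $L$ is a
complete simply connected surface with geodesic, possibly empty, boundary.
Moreover, $K$ vanishes to infinite order along $\partial L$.
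\end{lem}

\begin{proof}
The interior of the universal cover is the product of a surface and $\R^{n-2}$.
Let $y$ be the projection to $\R^{n-2}$. The gradients $X_i$ of its components are
parallel, so they extend smoothly to the boundary by parallel transport along
normal geodesics, and hence so does $y$. The $X_i$ are tangent to the boundary,
since their flow lines in the interior are complete. Thus $L=y^{-1}(0)$ is a
smooth surface with boundary, and the flows of the $X_i$ identify the cover with
$L\times\R^{n-2}$. This gives the first claim.

Inside a cylinder, $(\nabla^kR)(X,Y,\cdot,\cdot)=0$ for all $X\in\Gamma$, all $Y$
and all $k\geq0$. Along $H_\lambda$ the two limits of $\Gamma$ span $TH_\lambda$,
so by continuity the same holds there for all $X\in TH_\lambda$. Since this
expression is skew in $X,Y$ and $TH_\lambda$ has codimension one, $\nabla^kR=0$
along $H_\lambda$.
\end{proof}

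In Fermi coordinates along $\partial L$ the metric is $ds^2+f^2dx^2$, where
$f_{ss}=-Kf$, and $f=1$, $f_s=0$ at $s=0$. So $K$ vanishes to infinite order at
$s=0$ exactly when the metric agrees there to infinite order with
$ds^2+dx^2$. Consequently, such surfaces, and twisted cylinders over them, can be
glued by any isometry of their boundaries, or along a free isometric involution of
a boundary. With the smooth structure given by the Fermi collars, the result is a
smooth Riemannian manifold. All gluings below are of this kind.

We use two classical theorems on surfaces. The first is the inequality of
Cohn-Vossen \cite{CV,Hu}: \emph{a complete metric with $K\ge0$ on the plane
satisfies $\int K\le2\pi$.} The second is uniformization: \emph{every metric on
$\Sph^2$ is conformally diffeomorphic to the round one.} Let $B\subset\C$ be the
closed unit disk.

\begin{lem}\label{unif}
An admissible disk $D$ can be identified with $(B,e^{2u}|dz|^2)$, for a smooth
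function $u$, in such a way that all its isometries belong to $O(2)$.
\end{lem}

\begin{proof}
Identify the double of $D$ conformally with the Riemann sphere. The reflection of
the double is an anti-M\"obius involution, so its fixed set $\partial D$ is a round
circle. Hence $D$ is conformally $B$. The compact isometry group of $D$ preserves
the Poincar\'e metric of the interior. It therefore has a fixed point, which we
move to the origin.
\end{proof}

Suppose that $\Z$ acts on $D\times\R$, with a generator that preserves the
orientation of $D$ and translates $\R$ by $h\ne0$. By the lemma the generator is
$(z,y)\mapsto(e^{i\theta}z,y+h)$, and $(z,y)\mapsto(e^{-i\theta y/h}z,y)$ induces a
diffeomorphism
\begin{equation}\label{solid}
(D\times\R)/\Z\cong B\times(\R/h\Z).
\end{equation}
So the quotient is a solid torus with meridian $\partial D\times\{0\}$.

We use the descriptions of lens spaces and prism manifolds by solid tori, as in
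\cite[Section 1]{FZ2}; see also \cite{Or,Ru}. Let $p,q$ be coprime, $p\neq0$. The
lens space $L(p,q)$ is the union of two solid tori, where the meridian of the
second is $q$ times the meridian plus $p$ times a longitude of the first. In
particular $L(1,0)=\Sph^3$. For a rectangular torus $T^2$, the interval bundle
$(T^2\times[-1,1])/(j,-\mathrm{id})$ over the Klein bottle has boundary $T^2$.
For $p,q>0$, the prism manifold $P(q,p)$ is obtained from it by attaching a solid
torus with meridian $qa+pb$. The meridians $\pm qa\pm pb$ give the same manifold,
since the reflections in $a$ and $b$ commute with $j$ on $T^2$.

\section{Caps and the proof of Theorem \ref{A}}\label{caps}

From now on $M^n$ is a compact geometric graph manifold with nonnegative scalar
curvature. On each piece the scalar curvature is $2K$, so $K\ge0$.

\begin{prop}\label{compact}
For a nonflat piece, the surface $L$ of Lemma~\ref{pieces} is a sphere or an
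admissible disk.
\end{prop}

\begin{proof}
Let $\Sigma$ be the universal cover of the double of $L$, or $L$ itself if
$\partial L=\emptyset$. It is a complete sphere or plane with $K\ge0$, and it
contains a copy of the simply connected surface $L$. By Gauss--Bonnet or
Cohn-Vossen, $\int_LK\le4\pi$.

As the piece is compact, its deck group acts cocompactly on $L$. If $L$ were
noncompact, a small ball on which $K>0$ would have infinitely many disjoint
images under this group, and $\int_LK$ would be infinite. So $L$ is compact and
simply connected.
\end{proof}

If $L$ is a sphere, the piece is all of $M$ and the universal cover is
$\Sph^2\times\R^{n-2}$. \emph{We exclude this case, and the case of flat $M$, from
now on.} Then every piece has nonempty boundary. A compact twisted cylinder
$(D\times\R^{n-2})/G$ over an admissible disk will be called a \emph{cap}. The
boundary of a cap is connected.

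\begin{prop}\label{dich}
Either
\begin{itemize}
\item[$a)$] $M$ is the union of two caps along their common boundary, or
\item[$b)$] $M$ is a cap whose boundary is identified by a free isometric
involution $j$.
\end{itemize}
\end{prop}

\begin{proof}
In the universal cover of a flat piece, any two points are joined by a geodesic.
Hence the developing map embeds it in $\R^n$ as a convex set bounded by disjoint
hyperplanes. The distance to the boundary is bounded, so this set is a slab.
After cutting $M$ also along the image of its middle hyperplane, we may assume
that every flat piece is a product $H\times[0,\ell]$.

Now each piece is a cap, with one boundary component, or a product, with two.
There is at least one cap, and $M$ is connected. So the pieces form a chain that
starts with a cap, continues with products, and ends with a second cap or with a
one-sided hypersurface. The products can be absorbed into the first cap, since
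attaching $H\times[0,\ell]$ only replaces $D$ by the admissible disk
$D\cup(\partial D\times[0,\ell])$.
\end{proof}

In case $(b)$, two copies of the cap glued by $j$ form a double cover of $M$,
which is as in case $(a)$.

We now describe a cap $C=(D\times\R^{n-2})/G$ from its boundary. Write
$\partial C=\R^{n-1}/\Pi$, and identify translations of $\R^{n-1}$ with vectors.
The intermediate cover $\partial D\times\R^{n-2}$ is $\R^{n-1}/\Z v$, for a
translation $v\in\Pi$ orthogonal to the Euclidean factor. We call $v$, which is
unique up to sign, the \emph{meridian} of $C$. Thus $\Z v$ is normal in $\Pi$, and
\begin{equation}\label{cap}
C=(D\times v^\perp)/(\Pi/\Z v),\qquad \partial D=\R v/\Z v,
\end{equation}
where the action extends the natural one on
$\partial D\times v^\perp=\R^{n-1}/\Z v$. By Lemma~\ref{unif} it preserves
$\{0\}\times v^\perp$. Therefore
\begin{equation}\label{free}
\Pi/\Z v\ \text{ acts freely on }\ v^\perp\cong\R^{n-1}/\R v .
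\end{equation}
In particular $v$ is primitive: the only translations in $\Pi$ parallel to $v$ are
its integer multiples.

\begin{proof}[Proof of Theorem \ref{A}]
Passing to the double cover if necessary, assume that $M=C_1\cup C_2$, with common
boundary $H=\R^{n-1}/\Pi$ and meridians $v_1,v_2$. Set
\[
\Lambda_0=\Z v_1+\Z v_2\subset\Pi,\qquad V=\R v_1+\R v_2\subset\R^{n-1}.
\]
In \eqref{cap}, divide only by $\Lambda_0/\Z v_i$. This group acts trivially on the
second summand of $v_i^\perp=(V\cap v_i^\perp)\oplus V^\perp$. So we obtain a
Riemannian covering $N_i\times V^\perp\to C_i$, where
\[
N_i=\big(D_i\times(V\cap v_i^\perp)\big)\big/(\Lambda_0/\Z v_i),
\qquad \partial N_i=V/\Lambda_0 .
\]
Over $H$, both coverings restrict to $\R^{n-1}/\Lambda_0\to H$. They therefore fit
together to a Riemannian covering
\[
N\times V^\perp\to M,\qquad N=N_1\cup_{V/\Lambda_0}N_2 .
\]
If $\dim V=1$, then $v_1=\pm v_2$ by primitivity, and $N=D_1\cup D_2$ is a
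2-sphere. If $\dim V=2$, then $N_i$ is a twisted cylinder, and by \eqref{solid} it
is a solid torus with meridian $v_i$. Since $(v_1,v_2)$ is a basis of $\Lambda_0$,
the geometric graph manifold $N$ is diffeomorphic to $L(1,0)=\Sph^3$. In both cases
$N\times V^\perp$ is simply connected, so it is the universal cover.
\end{proof}

\section{The classification in dimension three}\label{three}

Let $n=3$. As $\Sph^3$ is not a product, the last proof shows that the universal
cover of $M$ is irreducible exactly when $M$ is as in Proposition~\ref{dich} and
the two meridians are linearly independent. In case $(b)$ we mean the meridians of
the double cover. These are $v$ and $Av$, where $v$ is the meridian of the cap and
$A$ is the linear part of a lift $\tau\colon\R^2\to\R^2$ of $j$.

\begin{lem}\label{torus}
If the meridians are linearly independent, then $\Pi$ is a lattice $\Lambda$ of
translations. In case $(b)$, moreover, $(\R^2/\Lambda,j)$ is a rectangular torus.
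\end{lem}

\begin{proof}
A nontrivial isometry of a line without fixed points is a translation. So, by
\eqref{free}, the linear part of each element of $\Pi$ is the identity on both
lines $v_1^\perp$ and $v_2^\perp$. These lines span $\R^2$, which proves the first
claim.

In case $(b)$, we have $A^2=I$ since $\tau^2\in\Lambda$, and $A\ne\pm I$ since $v$
and $Av$ are independent. So $\tau(x,y)=(x+c,-y)$ in suitable Euclidean
coordinates. Let $X\subset\R$ be the projection of $\Lambda$ to the first axis.
Then $c\notin X$, because $j$ has no fixed point. In particular
$\tau^2=(2c,0)\neq0$, so $\Lambda$ meets the first axis in $\Z b$ for some
$b=(\ell,0)\ne0$, and $c\in\frac\ell2\Z$. For $w=(x,y)\in\Lambda$ we have
$(2x,0)=w+Aw\in\Lambda$. Hence $\ell\Z\subset X\subsetneq\frac\ell2\Z$, which forces
$X=\ell\Z$ and $c\equiv\ell/2 \pmod\ell$. Thus $\Lambda=\Z a\oplus\Z b$ with $a$ on
the second axis, and $j$ has the required form.
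\end{proof}

For the converse we need to fill in a given torus.

\begin{lem}\label{fill}
Let $v$ be a primitive vector of a lattice $\Lambda\subset\R^2$. There is a standard
cap with boundary $\R^2/\Lambda$ and meridian $v$. It is unique up to an isometry
that is the identity on the boundary.
\end{lem}

\begin{proof}
Let $D$ be $D_0$ rescaled to have boundary length $|v|$, and identify $\partial D$
isometrically with $\R v/\Z v$. Every isometry of $\partial D$ extends uniquely to
$D$. Hence the action of $\Lambda/\Z v\cong\Z$ on $\partial D\times v^\perp$ extends
uniquely to $D\times v^\perp$. A generator translates $v^\perp$ nontrivially, so the
quotient is a cap. By \eqref{cap}, every standard cap with these data arises in
this way. The only choice was the identification of $\partial D$, and any two
choices differ by an isometry of $D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
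\emph{Structure.} By Proposition~\ref{dich} and Lemma~\ref{torus}, $M$ consists of
one or two caps with boundary $\R^2/\Lambda$, which is rectangular if there is only
one. Each meridian $v$ is primitive, so $\Lambda/\Z v\cong\Z$. By \eqref{cap} and
\eqref{solid}, each cap has the form $(D\times\R)/\Z$ and is a solid torus with
meridian $v$.

In case $(a)$, $w$ is a longitude of the first solid torus and $v_2=qv_1+pw$ with
$p\ne0$. So $M\cong L(p,q)$. In case $(b)$, the independence of $v=qa+pb$ and
$Av=-qa+pb$ means that $pq\ne0$. A tubular neighborhood of $T^2/j$ is the interval
bundle of Section~\ref{prelim}, and its complement is a solid torus with meridian
$v$. So $M\cong P(|q|,|p|)$.

\smallskip

\emph{Converse.} Given the torus and the foliations, take the caps provided by
Lemma~\ref{fill}. Glue the two caps to each other in case $(a)$, and identify the
boundary of the single cap by $j$ in case $(b)$. The hypotheses on the foliations
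say that the meridians are independent. So the result is a standard geometric graph
manifold with nonnegative scalar curvature and irreducible universal cover. By
Lemma~\ref{fill}, the data determine it up to isometry. The metric in turn
determines the data, because the torus or Klein bottle is its set of flat points,
and cutting along this set recovers the caps.

\smallskip

\emph{Isotopy.} The universal cover of $M$ is diffeomorphic to $\Sph^3$, hence is
irreducible for every metric. So each of the metrics in question is of type $(a)$
or $(b)$. Let $(D\times v^\perp)/\Z$ be one of its caps. By Lemma~\ref{unif} we can
write $D=(B,e^{2u}|dz|^2)$, with the generator of $\Z$ acting on $B$ by a rotation
$\rho$. In the same way $D_0=(B,e^{2u_0}|dz|^2)$, where $u_0$ is radial. The usual
formulas for the Gaussian and geodesic curvature show that $e^{2u}|dz|^2$ is
admissible if and only if
\[
\Delta u\le0,\qquad \partial_ru=-1\text{ on }\partial B,\qquad
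\Delta u\text{ vanishes to infinite order on }\partial B .
\]
These conditions and $\rho$-invariance are preserved by convex combinations and by
adding constants. Therefore
\[
g_t=e^{2((1-t)u+tu_0+c(t))}|dz|^2,\qquad 0\le t\le1,
\]
is admissible and $\rho$-invariant. We choose $c(t)$ so that $\partial B$ has length
$|v|$ for all $t$. Then $g_0$ is the given metric, and $(B,g_1)$ is a rescaled copy
of $D_0$.

Let $C_t=((B,g_t)\times v^\perp)/\Z$, with the action of $\Z$ unchanged. Identify
$\partial B$ with $\R v/\Z v$ by $g_t$-arc length, keeping the orientation and the
image of $1\in\partial B$ fixed. Then $\rho$ becomes a rotation of $\R v/\Z v$.
This rotation does not depend on $t$, since rotation numbers are invariant under
orientation preserving conjugation. Hence $\partial C_t$ is identified
isometrically with the same torus $\R^2/\Lambda$ for all $t$, and the
identification is smooth in $t$.

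Do this for each cap and glue as in $M$. We obtain geometric graph manifolds $M_t$
with nonnegative scalar curvature, where $M_0=M$ and $M_1$ is standard. The Fermi
collars depend smoothly on $t$, and in them all the metrics agree to infinite order
along $\R^2/\Lambda$ with the same product metric. So the $M_t$ are the fibers of a
proper submersion onto $[0,1]$ with a smooth fiberwise metric. A trivialization of
this bundle turns them into a smooth path of metrics on $M$.
\end{proof}

\begin{rem*}
In case $(a)$, the \emph{slope} of \cite{FZ2} is the number $q/p$ of
Theorem~\ref{C}, for the positively oriented basis $(v_1,w)$ with
$0\le\langle v_1,w\rangle<|v_1|^2$. The first corollary in \cite{FZ2} states that
the moduli space of geometric graph manifold metrics with nonnegative scalar
curvature on a lens space has infinitely many components, distinguished by the
slope. However, the slope can jump along an isotopy, because the normalized vector
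$w$ does.

Indeed, fix $\Lambda$, $v_1$ and $v_2$, and vary the inner product on $\R^2$. The
caps of Lemma~\ref{fill} and their boundary identifications vary smoothly, so as
above we get an isotopy of standard metrics. For example, $v_1=(1,0)$,
$v_2=(t,1)$ and $\Lambda=\Z v_1\oplus\Z v_2$ give a smooth path of metrics on
$\Sph^3$ whose slope is the integer part of $t$.

The space of inner products is connected. So the path component of a metric of
type $(a)$ in the moduli space depends only on the abstract group $\Lambda$ with
the unordered pair $\{\pm v_1,\pm v_2\}$, that is, on $|p|$ and
$\pm q^{\pm1}\bmod p$. By the classification of lens spaces, these are determined
by $M$. In case $(b)$ we can likewise vary $|a|$ and $|b|$, while $(|q|,|p|)$ is
determined by $\pi_1(M)$; see \cite[Section 1]{FZ2}. Thus the moduli space has at
most two path components, and it is path connected unless $M$ carries metrics of
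both types. This does not affect Theorems~\ref{A}, \ref{B} and~\ref{C}.
\end{rem*}

\end{document}
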